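\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\sel}{\mathrm{sel}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{Encoding Range Top-$k$ and Selection Queries\\ in Optimal Space and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study encodings of an array $A[1..n]$ that, without access to $A$, report the positions of the $r$ smallest values in a query range (\emph{range top-$k$}) or of the $r$th smallest value (\emph{range selection}), for any $r\le k$. For $k=2$ we answer queries in constant time using $n\lg(27/4)+o(n)$ bits, where $\lg(27/4)<2.755$. This is optimal, and improves the $3.272n+o(n)$ bits of Davoodi, Navarro, Raman and Rao. More generally, for every $1\le k\le n$ and each of the two problems, we give an encoding whose size is within a factor $1+o(1)$ of the information-theoretic minimum and whose query time is optimal: $O(r)$ for top-$k$ and $O(1+\lg r/\lg\lg n)$ for selection. This answers a question of Gawrychowski and Nicholson. We also show that the effective entropy of both problems is $n\lg\frac{(k+1)^{k+1}}{k^k}-\frac32\lg n\pm O(k)$ bits for all $k\le n$.
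\end{abstract}

\section{Introduction}

Let $A[1..n]$ be an array of distinct values from a totally ordered set, and let $k\le n$ be fixed when $A$ is pre-processed. For $1\le i\le j\le n$ and $1\le r\le\min\{k,j-i+1\}$, the \emph{range selection} query $\sel(i,j,r)$ asks for the position of the $r$th smallest value in $A[i..j]$. The \emph{range top-$k$} query $\tp(i,j,r)$ asks for the positions of the $r$ smallest values, in increasing order of value. An \emph{encoding} has to answer these queries after $A$ has been thrown away. The case $k=1$ is the range minimum query (RMQ) problem, and $k=2$ is the range top-2 query (RT2Q) problem.

Call two arrays equivalent if they give the same answers to all queries. Both kinds of query yield the same equivalence classes, and we write $C_k(n)$ for their number. Every encoding needs at least $\lceil\lg C_k(n)\rceil$ bits in the worst case; this is the \emph{effective entropy} of the problem \cite{GIKRR}.

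For $k=1$, Fischer and Heun \cite{FH} attain the optimal $2n+o(n)$ bits with constant query time. For $k=2$, Davoodi, Navarro, Raman and Rao \cite{DNRR} obtain constant time with $3.272n+o(n)$ bits. They prove a lower bound of $2.638n-O(\lg n)$ bits (the constant is $2.656$ in the journal version), and ask for the precise effective entropy for $k\ge2$. For general $k$, Grossi et al.\ \cite{GINRS} use $O(n\lg k)$ bits and support $\tp$ in $O(r)$ time and $\sel$ in $O(t(r))$ time, where
\[ t(r)=1+\lg r/\lg\lg n . \]
The former time is the size of the output, and the latter is optimal for structures of size $n\lg^{O(1)}n$ \cite{JL}.

The right constant in the space was found by Gawrychowski and Nicholson \cite{GN}. With
\[ \rho_k=\frac{(k+1)^{k+1}}{k^k},\qquad ek\le\rho_k\le e(k+1), \]
they show that $\lg C_k(n)\le n\lg\rho_k$. They also show that this is tight up to a factor $1-o(1)$ for $k=o(n)$, and up to a polylogarithmic additive term for $k=2$. Their optimal encoding does not support efficient queries, and the data structure they derive from it takes time polynomial in $k\lg n$. They leave open whether top-$k$ and selection queries can be supported in optimal time within the optimal space, up to lower-order terms. To our knowledge this has remained open even for $k=2$, where $3.272n+o(n)$ is still the best bound for constant time (see \cite{JPS,JS}).

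Our first contribution is a positive answer for every $k$ (Theorem~\ref{thm:main}). We support $\tp$ in $O(r)$ time and $\sel$ in $O(t(r))$ time within the following space:
\begin{itemize}
\item For $k\le\sqrt{\lg n}$, we use $n\lg\rho_k+o(n)$ bits. In particular, RT2Qs take $O(1)$ time with $n\lg(27/4)+o(n)$ bits, where $\lg(27/4)<2.755$.
\item For larger $k$, we use $n\lg k+O(n(\lg\lg k)^2)$ bits for $\tp$, and $n\lg k+O(n\lg\lg k+n\lg k/\lg\lg n)$ bits for $\sel$.
\end{itemize}
One structure serves both queries when $k$ is polylogarithmic in $n$; beyond that we use a separate structure for each problem. For constant $k$, our structure also attains the optimal expected space on random permutations (Theorem~\ref{thm:random}). Munro and Wild \cite{MW} achieved this for $k=1$.

Our second contribution concerns the effective entropy itself. We describe the classes exactly by a family of integer sequences, and deduce that $\lg C_k(n)=n\lg\rho_k-\frac32\lg n\pm O(k)$ for all $k\le n$ (Theorem~\ref{thm:entropy}). For constant $k$ this determines the effective entropy up to $O(1)$ bits.

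The data structures rest on a covering of $A$ by short subsequences of total length $(1+o(1))n$, such that a small index either answers a query or passes it to one subsequence. Shallow cuttings \cite{JL,GINRS} serve a similar purpose, but increase the total length by a constant factor. For small $k$ the subsequences are handled by table lookup. For large $k$ we need succinct structures for arrays over a given alphabet. The main difficulty there is to make the selection time depend on $r$ instead of $k$, and we do so with shortcuts that are paid for by the compression they guarantee.

\subsection{Preliminaries}

We write $\lg$ for $\log_2$, work in the word RAM with word size $w=\Theta(\lg n)$, and assume that $n$ is sufficiently large. A lookup table indexed by $o(w)$ bits occupies $n^{o(1)}$ bits, which we ignore. We do not address construction time. We use the following known results.

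\begin{lem}[\cite{RRR}]\label{lem:rrr}
A bit vector of length $m=O(n)$ with $x$ ones can be stored in $\lg\binom mx+O(n\lg\lg n/\lg n)$ bits with rank and select in $O(1)$ time.
\end{lem}

\begin{lem}[\cite{GORR}]\label{lem:pred}
Given a sorted array of $x$ integers from $[1..n]$, predecessor queries can be answered in $O(t(x))$ time using $O(x\lg\lg n)$ further bits and a table of $n^{1-\Omega(1)}$ bits shared by all such arrays.
\end{lem}

\begin{lem}[\cite{GINRS}]\label{lem:ginrs}
There is a constant $c_0$ such that, for $2\le\kappa\le n$, any array of length $m=O(n)$ has an encoding of at most $c_0(m+\sqrt n)\lg\kappa$ bits that supports $\sel$ in $O(t(r))$ time and $\tp$ in $O(r)$ time for all $r\le\kappa$.
\end{lem}

The term $\sqrt n$ comes from padding short arrays, so that the time is in terms of our $n$. We also use static dictionaries with $O(1)$ query time and $O(\lg U)$ bits per entry, for keys and values bounded by $U^{O(1)}$ \cite{FKS}.

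\section{Representation Based on Covering}\label{sec:cover}

\subsection{Covering the array by pieces}

Fix an integer $g\ge2$ and an array $A[1..m]$ with $m>g^2k$. Cut $A$ into \emph{blocks} of length $gk$, adding the remainder to the last block. The \emph{threshold} $\tau(X)$ of a block $X$ is its $k$th smallest value. A position is \emph{low} if its value is at most the threshold of its block. Two blocks \emph{see each other} if every block between them has a larger threshold than both.

Consider the Cartesian tree of the sequence of thresholds, with the minimum at the root. Its nodes are the blocks. As in tree covering \cite{FM}, we split it into connected \emph{parts}, by repeatedly detaching a lowest subtree with at least $g/2$ nodes. This gives $O(m/(g^2k))$ parts of at most $g$ blocks each. The descendants of the root of a part form an interval of blocks. We declare the (at most two) blocks adjacent to this interval \emph{exposed}. The unexposed blocks of a part, if there are any, form a \emph{group}.

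\begin{lem}\label{lem:see}
Two unexposed blocks that see each other are in the same group.
\end{lem}
\begin{proof}
Let the blocks be $X$ and $Y$, with $\tau(X)<\tau(Y)$ and, by symmetry, $X$ to the left of $Y$. Then $X$ is the nearest block on the left of $Y$ with a smaller threshold, so it is an ancestor of $Y$. Let $Z$ be the root of the part of $Y$. If $X$ is not in this part, it is a proper ancestor of $Z$, and so it lies to the left of the interval of descendants of $Z$. The block adjacent to that interval on the left has threshold below $\tau(Z)\le\tau(Y)$. Hence that block is $X$, and $X$ is exposed, a contradiction.
\end{proof}

For a position $y$, consider on each side of the block of $y$ the nearest block with threshold below $A[y]$. If one of these two blocks belongs to a group $\Gamma$, and the block of $y$ does not, we call $y$ a \emph{visitor} of $\Gamma$. We \emph{dissolve} every group with more than $g^2k$ visitors, by declaring all its blocks exposed. Lemma~\ref{lem:see} remains true, and from now on ``group'' means a surviving group. A position is \emph{public} if it is low or lies in an exposed block.

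The \emph{piece} $S_\Gamma$ of a group $\Gamma$ is the subsequence of $A$ formed by
\begin{enumerate}
\item the blocks of $\Gamma$,
\item the visitors of $\Gamma$, and
\item for each block $X\in\Gamma$ and each side of $X$, the $k$ nearest public positions on that side with value below $\tau(X)$ (all of them if there are fewer).
\end{enumerate}
The positions of $S_\Gamma$ outside the blocks of $\Gamma$ are its \emph{guests}.

\begin{lem}\label{lem:sizes}
There are $O(m/g)$ public positions. Each piece has length at most $4g^2k$, and the pieces have $O(m/g)$ guests in total, counted with multiplicity.
\end{lem}
\begin{proof}
Before any group is dissolved, $O(m/g)$ positions are low or in exposed blocks. We claim that every visitor is one of them. Otherwise some visitor $y$ of $\Gamma$ lies in an unexposed block $Y\notin\Gamma$ and has $A[y]>\tau(Y)$. Let $X\in\Gamma$ be the block that makes $y$ a visitor. The blocks between $X$ and $Y$ have thresholds above $A[y]>\max\{\tau(X),\tau(Y)\}$, which contradicts Lemma~\ref{lem:see}.

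A position visits at most two groups, so there are $O(m/g)$ visitors with multiplicity. A dissolved group has at most $2g^2k$ positions and more than $g^2k$ visitors, so dissolving adds $O(m/g)$ public positions. The third item adds at most $2k$ guests per block, which is $O(m/g)$ in all. Finally, $|S_\Gamma|\le 2g^2k+g^2k+2gk\le4g^2k$.
\end{proof}

Now fix a query $(i,j,r)$, and let $T$ be the set of positions of the $r$ smallest values in $A[i..j]$. Let $T'$ consist of the $r$ public positions in $[i..j]$ with the smallest values, and let $v$ be the largest of these values. If $[i..j]$ has fewer than $r$ public positions, let $T'$ contain all of them and put $v=\infty$. Let $I$ and $J$ be the blocks of $i$ and $j$. We call $I$ or $J$ \emph{live} if it is unexposed and its threshold is below $v$.

\begin{lem}\label{lem:where}
Every position of $T$ is in $T'$ or in a live block. If $I$ is live and belongs to $\Gamma$, then $T'\subseteq S_\Gamma$, and $J$ belongs to $\Gamma$ if it is live too. The same holds with $I$ and $J$ exchanged.
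\end{lem}
\begin{proof}
A block strictly between $I$ and $J$ has $k\ge r$ low positions, so its threshold is at least $v$. The values at the positions of $T$ are at most $v$, and the public positions of $T$ are in $T'$. Any other position of $T$ lies in an unexposed block with threshold below $v$, which must be a live $I$ or $J$. If $I\ne J$ are both live, they see each other and Lemma~\ref{lem:see} applies.

Let $I\in\Gamma$ be live and let $y\in T'$ lie outside $I$. If $A[y]>\tau(I)$, then $I$ is the nearest block on the left of the block of $y$ with threshold below $A[y]$, since $A[y]\le v$. So $y$ is in a block of $\Gamma$ or is a visitor of $\Gamma$. If $A[y]<\tau(I)$, then all public positions between $I$ and $y$ with value below $\tau(I)<v$ are in $T'$. There are fewer than $r\le k$ of them, so the third item puts $y$ in $S_\Gamma$.
\end{proof}

\subsection{Data structure for reducing a query to a piece}

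We will apply the covering twice, so we state the reduction for a collection of arrays.

\begin{lem}\label{lem:reduce}
Let $g\ge2$ and $\max\{k,\lg n\}\le U\le n$. Consider $q$ arrays of length at most $U$ and total length $N=O(n)$. There are $q+O(N/(g^2k))$ pieces, each a subsequence of one of the arrays, of length at most $4g^2k$ and total length at most $(1+O(1/g))N$, and there is an index of
\[ O\bigl((N/g)\lg^2U+q\lg n+n\lg\lg n/\lg n\bigr) \]
bits, with the following property. A query on any of the arrays is answered by at most one query on a piece, of the same kind and with the same $r$, plus $O(t(r))$ time for $\sel$ or $O(r)$ time for $\tp$.
\end{lem}
\begin{proof}
An array of length at most $g^2k$ is its own piece. The others are covered as above, and Lemma~\ref{lem:sizes} bounds the lengths. We replace values by their ranks within their array, and store $O(1)$ base addresses per array. All other pointers are relative to these and take $O(\lg U)$ bits. The index contains:
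\begin{enumerate}
\item[(a)] a bit vector marking the public positions, and their values;
\item[(b)] the encoding of Lemma~\ref{lem:ginrs}, with $\kappa=\max\{k,2\}$, for the concatenation of all public values;
\item[(c)] for each block, its threshold and, if it is unexposed, its group and its offset in the piece of that group; for each group, the length of its piece and its offset in the concatenation of the pieces;
\item[(d)] for each array, a dictionary that maps a pair $(\Gamma,y)$, where $y$ is a guest of $S_\Gamma$, to the index of $y$ in $S_\Gamma$;
\item[(e)] a bit vector over the concatenated pieces that marks where each block and each guest begins, and the original position of every marked entry.
\end{enumerate}
Each bit vector has $O(N/g)$ ones, so by Lemmas~\ref{lem:rrr}, \ref{lem:ginrs} and~\ref{lem:sizes} these components fit in the stated space. Components (c)--(e) translate between positions in an array and indices in a piece, in both directions, in $O(1)$ time.

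Given a query, we find $v$ from (a) and (b), and check which of $I$ and $J$ are live. If neither is, then $T=T'$ and (b) gives the answer. Otherwise assume by symmetry that $I$ is live, with group $\Gamma$. If $J\in\Gamma$, put $j'=j$. If not, let $j'$ be the rightmost position of $I\cup T'$. By Lemma~\ref{lem:where}, both $i$ and $j'$ are in $S_\Gamma$, and
\[ T\subseteq S_\Gamma\cap[i..j']\subseteq[i..j]. \]
So it suffices to query $S_\Gamma$ between the indices of $i$ and $j'$ and to translate the answer back.

It remains to find the rightmost position $y^*$ of $T'$ in $O(t(r))$ time. Let $z$ be the last public position in $[i..j]$. If $v=\infty$ then $y^*=z$, so assume that $v$ is finite. Form a tree on the public positions of the array, in which the parent of a position is the nearest public position on its left with a smaller value, or a dummy root of value $0$. Values increase downwards. The ancestors of $z$, including $z$, are the public positions $y\le z$ such that no public position in $[y..z]$ has a smaller value. Hence $y^*$ is the lowest ancestor of $z$ with value at most $v$. The position $y_1$ of the smallest value in $T'$, which (b) provides, is also an ancestor of $z$, and the path from $y_1$ to $y^*$ lies in $T'$. So the depth of $y^*$ is in $[d..d+r-1]$, where $d$ is the depth of $y_1$.

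Decompose the tree into heavy paths. Each node stores its depth and a list of the $O(\lg U)$ heavy paths met on the way from the root to it. The list records the value at the top of each path, under Lemma~\ref{lem:pred}, and the node at which the path is left. For each $2^s<2k$ we also cut every heavy path at the depths divisible by $2^s$, and apply Lemma~\ref{lem:pred} to the values in each fragment. This takes $O(\lg^2U)$ bits per public position.

A predecessor search for $v$ in the list of $z$ finds the heavy path of $y^*$ in $O(1)$ time. For $r\le2^s<2r$, the depths $[d..d+r-1]$ meet at most two fragments of this path. In $O(t(r))$ time we find the lowest node of these fragments with value at most $v$. Then $y^*$ is the higher of this node and the node at which the way to $z$ leaves the path. The leftmost position of $T'$, needed when only $J$ is live, is found by a mirror-image structure.
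\end{proof}

Apply Lemma~\ref{lem:reduce} to $A$ with parameter $g_1=\lceil\lg n\rceil^3$ and $U=n$. The index takes $O(n\lg\lg n/\lg n)$ bits, and there are $O(1+n/(g_1^2k))$ pieces. Now apply the lemma to these pieces, with parameter $g$ and $U=\min\{n,4g_1^2k\}$. The second round gives the following.

\begin{cor}\label{cor:reduce}
For $2\le g\le g_1$, queries on $A[1..n]$ reduce, as in Lemma~\ref{lem:reduce}, to queries on $O(1+n/(g^2k))$ pieces of length at most $4g^2k$ and total length at most $(1+O(1/g))n$. The index takes $O((n/g)\lg^2(k\lg n)+n\lg\lg n/\lg n)$ bits.
\end{cor}

\section{Range Top-$k$ and Selection Queries}

\subsection{Small values of $k$}\label{sec:small}

Let $k\le\sqrt{\lg n}$, and apply Corollary~\ref{cor:reduce} with $g=\lceil\lg^{1/5}n\rceil$. A piece then has length $m=O(\lg^{9/10}n)$. We represent it by $m$ and the number of its equivalence class. Since $C_k(m)\le\rho_k^m$ (by \cite{GN}, or see Section~\ref{sec:count}), this number takes at most $m\lg\rho_k+1=o(w)$ bits. A lookup table therefore answers $\sel$ on a piece in $O(1)$ time, and $r$ such lookups answer $\tp$.

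We locate the code of a piece by an offset of $O(\lg\lg n)$ bits, relative to a base address stored for its first-round piece. The codes and offsets take $(1+O(1/g))\,n\lg\rho_k+O((n/g^2)\lg\lg n)$ bits. Adding the index, we obtain:

\begin{theorem}\label{thm:small}
For $k\le\sqrt{\lg n}$, there is an encoding of
\[ n\lg\rho_k+O\bigl(n(\lg\lg n)^2/\lg^{1/5}n\bigr) \]
bits that supports $\sel$ in $O(1)$ time and $\tp$ in $O(r)$ time. In particular, RT2Qs can be answered in $O(1)$ time using $n\lg(27/4)+o(n)$ bits.
\end{theorem}

\subsection{Queries on random inputs}

Let $\mathcal H_k(n)$ be the Shannon entropy of the class of a uniformly random permutation of length $n$. Every encoding needs $\mathcal H_k(n)-O(\lg n)$ bits in expectation. We reach this bound by changing only the codes of the pieces.

\begin{theorem}\label{thm:random}
For constant $k$, the encoding of Theorem~\ref{thm:small} can be made to use $\mathcal H_k(n)+o(n)$ bits in expectation on a random permutation, with the same worst-case bounds.
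\end{theorem}
\begin{proof}
Let $a=\lceil\sqrt g\,\rceil$ and cut $A$ into $\lfloor n/a\rfloor$ \emph{cells} of length $a$, plus a remainder. Call a cell \emph{intact} if in each round it lies within one unexposed block, or within an array that is left undivided. An intact cell is an interval of the corresponding final piece, and we assign it to that piece. Each round has $O(n/g)$ blocks and $O(n/g)$ positions in exposed blocks, so all but $O(n/g)$ cells are intact. Thus only $O(na/g)$ entries of the pieces lie outside their assigned cells.

Call an entry of a piece \emph{special} if it lies outside the assigned cells, or if in its cell it has fewer than $k$ smaller values on at least one side. The expected number of the latter is at most $2\sum_{x\le a}k/x=O(\lg a)$ per cell. We describe a piece by the starting indices of its assigned cells, the Shannon codewords of their classes, and the indices and relative order of its special entries. This determines the class of the piece. Indeed, a range inside an assigned cell is answered from the class of that cell. Any other range meets each assigned cell in a prefix or a suffix, so its $k$ smallest entries are special.

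The classes of the cells are independent, and they are functions of the class of $A$. Their entropies therefore add up to at most $\mathcal H_k(n)$. The rounding of codeword lengths and the rest of the descriptions take $O((n\lg a/a+na/g)\lg\lg n)=o(n)$ bits in expectation. For each piece we keep the shorter of this description and the code of Section~\ref{sec:small}, together with a flag. This preserves the worst-case space and the table lookup.
\end{proof}

\subsection{Range top-$k$ for large $k$}

Let $k>\sqrt{\lg n}$, and apply Corollary~\ref{cor:reduce} with $g=\lceil\lg k\rceil^2$. As $\lg(k\lg n)=O(\lg k)$, the index takes $O(n)$ bits. Replace the values of each piece by their ranks in it, and concatenate the pieces. We get an array $B[1..N]$ over $\{0,\dots,\sigma-1\}$, where $N\le(1+O(1/\lg^2k))n$ and $\sigma=\min\{n,4g^2k\}$. Consequently,
\begin{equation}\label{eq:B}
N\lg\sigma\le n\lg k+O(n\lg\lg k).
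\end{equation}
Every query range in $B$ contains distinct values, and so has length at most $\sigma$. Elsewhere we break ties in $B$ by position.

\begin{lem}\label{lem:top}
$B$ can be stored in $N\lg\sigma+O(n(\lg\lg\sigma)^2)$ bits so that $\tp$ takes $O(r)$ time.
\end{lem}
\begin{proof}
Store $B$ explicitly, along with an RMQ encoding of $O(n)$ bits \cite{FH}. The Cartesian tree of any range is a heap that we can navigate by RMQs. Frederickson's algorithm \cite{Fre}, which finds the $r$ smallest elements of a binary heap in $O(r)$ time, then gives the $r$ smallest entries of the range in no particular order. The task is to sort them in $O(r)$ time.

Let $\kappa$ be the least number of the form $2^{2^s}$, $s\ge0$, with $\kappa\ge r$, so that $\kappa^2\le4r^4$. If $\kappa^2\ge\sigma$, radix sort on the values suffices. For each of the $O(\lg\lg\sigma)$ other choices of $\kappa$, we cut $B$ into blocks of length $\kappa^2$ and store two structures.

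First, we mark the $\kappa$ smallest entries of every block and encode the marked subsequence by Lemma~\ref{lem:ginrs}. This takes $O(n)$ bits and answers $\tp$, for $r\le\kappa$, on any union of consecutive blocks.

Second, we make the rank of $B[p]$ among the distinct values of its block available in $O(1)$ time, using the bucketing technique of Belazzougui et al.\ \cite{BBPV}. Split the sorted distinct values of the block into buckets of $\lceil\lg\sigma\rceil$ values. Each position stores the rank of its value within its bucket and the length of the longest common binary prefix of that bucket, in $O(\lg\lg\sigma)$ bits. Different buckets have different longest common prefixes. If there is more than one bucket, a dictionary of $O(\kappa^2)$ bits maps these prefixes to bucket numbers.

A query range consists of a union of whole blocks and at most two partial blocks. In each partial block we find the $r$ smallest entries (or all of them, if there are fewer) and radix sort them by their ranks in the block, which are at most $4r^4$. We then merge the three sorted lists by comparing values. The time is $O(r)$, and the space is $O(n\lg\lg\sigma)$ bits for each $\kappa$.
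\end{proof}

\subsection{Range selection for large $k$}

We keep the array $B$ of the previous subsection. Let $f=2^\phi$ be the largest power of two that is at most $w^{1/4}$. Split the $\lceil\lg\sigma\rceil$ bits of each value, most significant first, into $D=O(1+\lg\sigma/\lg w)$ \emph{digits} of $\phi$ bits; the last digit may be shorter.

We use the layout of a wavelet matrix \cite{CNO}. Let $L_0$ be the list $1,\dots,N$. For $1\le\ell\le D$, let $X_\ell$ list the $\ell$th digits of the positions in the order $L_{\ell-1}$, and let $L_\ell$ be $L_{\ell-1}$ stably sorted by these digits. Positions whose values share their first $\ell$ digits are contiguous and increasing in $L_\ell$. Rank and select on $X_\ell$, with $f$ stored offsets, move us between $L_{\ell-1}$ and $L_\ell$.

A selection query \emph{descends} through the levels. At level $\ell$ it holds the interval of $L_\ell$ formed by those positions of $[i..j]$ that share their first $\ell$ digits with the answer. It also holds the rank of the answer within this interval. Once the answer has been identified in some $L_\ell$, its position is recovered by $\ell$ select operations.

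Let $\delta_\ell(p)$ be the distance in $X_\ell$ from the digit of position $p$ back to the previous equal digit, or $\infty$ if there is none. The following lemma implements the descent on compressed sequences. The search by approximate counts is that of Brodal et al.\ \cite{BGJS}.

\begin{lem}\label{lem:descent}
The sequences $X_\ell$ can be stored in $O(nD)$ bits plus, for each $p$ and $\ell$, the smaller of $2\lg\delta_\ell(p)$ and the length of the $\ell$th digit. Descending $d$ levels and returning then takes $O(d+\lg\sigma/\lg^2w)$ time.
\end{lem}
\begin{proof}
Cut each $X_\ell$ into \emph{chunks} of $f^2$ digits. The first occurrence of a digit in a chunk is written verbatim, which costs at most $f\phi\le f^2$ bits per chunk. Any other occurrence is written verbatim or as the Elias $\gamma$-code of $\delta_\ell(p)$, whichever is shorter. A flag tells the two forms apart. The code of a chunk has $o(w)$ bits, so it can be processed by table lookup.

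Let $R(x,c)$ be the number of digits at most $c$ in $X_\ell[1..x]$, and let $\beta=\lfloor\sqrt w\rfloor$. A \emph{superchunk} consists of $w^2$ chunks. At each superchunk boundary $x$ we store a pointer into the codes and the $f$ numbers $R(x,c)$. We also store, for each $0\le h\le\lg N$, the packed vector of the $f$ residues $\lfloor R(x,c)/2^h\rfloor\bmod2^\beta$. At each chunk boundary we store a pointer and the $f$ counts relative to the superchunk, in $O(f\lg w)$ bits. Finally, one bit vector lists in unary, for each digit in turn, its number of occurrences in each chunk. All of this takes $O(n)$ bits per level, and gives $R$, rank and select in $O(1)$ time.

Consider a step of the descent, with interval $[x+1..y]$ of length $\lambda$ and rank $r'$. Put $Q(c)=R(y,c)-R(x,c)$. We need the least $c^*$ with $Q(c^*)\ge r'$. If $\lambda<2^\beta$, each $Q(c)$ is determined by its residue modulo $2^\beta$. The vectors for $h=0$, the chunk counts and the chunk codes at $x$ and $y$ have $o(w)$ bits in all, so one table lookup gives $c^*$.

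Otherwise let $h=\lfloor\lg\lambda\rfloor-\lfloor\beta/2\rfloor$, so that $2^h$ exceeds the length of a superchunk. Let $x'\le x$ and $y'\le y$ be the nearest superchunk boundaries, and put
\[ a_c=\lfloor R(y',c)/2^h\rfloor-\lfloor R(x',c)/2^h\rfloor,\qquad b=\lfloor r'/2^h\rfloor . \]
Then $|a_c-Q(c)/2^h|<2$ and $0\le a_c<2^\beta$, so the stored residues determine every $a_c$. A table lookup gives the least $c_1$ with $a_{c_1}\ge b-2$ and the least $c_2$ with $a_{c_2}\ge b+3$ (take $c_2=f-1$ if there is none). We have $c_1\le c^*\le c_2$, and we test $c_1$ and $c_2$ exactly in $O(1)$ time.

If both tests fail, we find $c^*$ by binary search in $O(\phi)$ time. In that case $Q(c^*)<2^h(b+4)$ and $Q(c^*-1)\ge Q(c_1)>2^h(b-4)$. So the next interval has length below $8\cdot2^h\le\lambda\,2^{3-\lfloor\beta/2\rfloor}$. As the initial length is at most $\sigma$, there are $O(\lg\sigma/\beta)$ binary searches, which cost $O(\lg\sigma/\lg^2w)$ in total.
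\end{proof}

A full descent is too slow when $r$ is much smaller than $\sigma$. We stop it early with shortcuts, which are needed only where nearby values share long prefixes. Those are also places where the distances $\delta_\ell$ are short.

\begin{lem}\label{lem:sel}
$B$ can be stored in $N\lg\sigma+O(n+n\lg\sigma/\lg\lg n)$ bits so that $\sel$ takes $O(t(r))$ time.
\end{lem}
\begin{proof}
Queries with $r\le\sigma^{1/\lg w}$ are answered by a separate copy of Lemma~\ref{lem:ginrs}, which takes $O(nD)$ bits. For larger $r$, the term $\lg\sigma/\lg^2w$ of Lemma~\ref{lem:descent} is $O(t(r))$.

\emph{Shortcuts.} Let $c=\lceil12c_0\rceil+4$. For each \emph{scale} $s\ge0$ put $\kappa_s=f^{2^s}$ and $d_s=c2^s$. We build a shortcut for every $s$ with $d_s<D$; for these scales $\kappa_s\le\sqrt n$. Cut $B$ into blocks of length $\kappa_s^2$. A position is a \emph{repeat} if an earlier position of its block has the same first $d_s$ digits, and $Z_s$ denotes the set of repeats. A position is \emph{basic} if it is among the $\kappa_s$ smallest of its block, or if any other position of its block has the same first $d_s$ digits. There are at most $N/\kappa_s+\kappa_s+2|Z_s|$ basic positions.

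In $L_{d_s}$ we mark the basic positions and their immediate neighbours. We encode the values of the marked positions, in this order, by Lemma~\ref{lem:ginrs} with $\kappa=\kappa_s$. We also store the result of comparing each two adjacent entries of $L_{d_s}$. With the bit vector of marks, scale $s$ takes at most
\begin{equation}\label{eq:shortcut}
6c_0\,2^s\phi\,|Z_s|+O(n)\ \text{ bits.}
\end{equation}

\emph{Queries.} Take the least $s$ with $\kappa_s\ge r$, so that $d_s=O(t(r))$. If $d_s\ge D$, we descend all the levels. Otherwise we descend $d_s$ levels and reach an interval $Y$ of $L_{d_s}$ that contains the answer $x$. If $|Y|\le2$, a stored comparison identifies $x$. If $|Y|\ge3$, we claim that all of $Y$ is marked, so that the shortcut identifies $x$ in $O(t(r))$ time.

It suffices to show that a non-basic $z\in Y$ is the first or last element of $Y$. Suppose that the block of $z$ is contained in $[i..j]$, and let $y$ be the position of its $\kappa_s$th smallest value. Then $B[x]\le B[y]<B[z]$. Since $x$ and $z$ share their first $d_s$ digits, $y$ shares them too, and so $z$ is basic, a contradiction. Hence the block of $z$ meets $[i..j]$ in a prefix or a suffix. Being non-basic, $z$ is the only element of $Y$ in this block, and the claim follows.

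\emph{Space.} Charge the first term of \eqref{eq:shortcut} to the repeats. Let $p$ be a repeat at some scale, and let $s$ be the largest such scale. The total charge to $p$ is at most $12c_0\,2^s\phi$.

Let $n_\ell$ be the number of positions in the scale-$s$ block of $p$ that share their first $\ell$ digits with $p$. Fix $1\le\ell\le d_s$. The positions counted by $n_{\ell-1}$ are contiguous in $L_{\ell-1}$. Of these, $n_\ell$ have the same $\ell$th digit as $p$, and $p$ is not the first of them. Since $\lg u\le u$ for all $u>0$,
\begin{equation}\label{eq:delta}
\lg\delta_\ell(p)\le\lg\frac{n_{\ell-1}}{n_\ell}+\frac{n_\ell\,\delta_\ell(p)}{n_{\ell-1}} .
\end{equation}
Over $\ell=1,\dots,d_s$, the first terms telescope to at most $\lg n_0\le2^{s+1}\phi$. For the second terms, note that the distances $\delta_\ell$ of these $n_\ell$ positions, omitting the first position, add up to at most $n_{\ell-1}$. So the second terms contribute at most $n_\ell$ for this set of positions, at most $N$ for each pair $(s,\ell)$, and at most $N\sum_sd_s\le2ND$ overall.

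Thus, apart from $O(nD)$ bits in total, Lemma~\ref{lem:descent} spends at most $4\cdot2^s\phi$ bits on the first $d_s$ digits of $p$, whose verbatim length is $c2^s\phi$. The saving is at least $12c_0\,2^s\phi$, which pays the charge to $p$. There are at most $D$ scales, so the whole structure takes $N\lceil\lg\sigma\rceil+O(nD)$ bits.
\end{proof}

Corollary~\ref{cor:reduce}, inequality~\eqref{eq:B} and Lemmas~\ref{lem:top} and~\ref{lem:sel} together give:

\begin{theorem}\label{thm:large}
For $\sqrt{\lg n}<k\le n$, there is an encoding of $n\lg k+O(n(\lg\lg k)^2)$ bits that supports $\tp$ in $O(r)$ time, and an encoding of $n\lg k+O(n\lg\lg k+n\lg k/\lg\lg n)$ bits that supports $\sel$ in $O(1+\lg r/\lg\lg n)$ time.
\end{theorem}

Theorem~\ref{thm:entropy} below shows that $\lg C_k(n)=n\lg\rho_k-o(n)$ in the range of Theorem~\ref{thm:small}, and that $\lg C_k(n)=n\lg k\pm O(n)$ in the range of Theorem~\ref{thm:large}. Moreover, $r$ selection queries answer $\tp(i,j,r)$. We arrive at our main result.

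\begin{theorem}\label{thm:main}
For every $1\le k\le n$, there is an encoding that supports $\tp$ in $O(r)$ time, and an encoding that supports $\sel$ in $O(1+\lg r/\lg\lg n)$ time, each of $(1+o(1))\lg C_k(n)$ bits. The $o(1)$ term and the constants in the time bounds are uniform in $k$. For $k=\lg^{O(1)}n$, a single encoding of this size supports both queries within these time bounds.
\end{theorem}

\section{Effective Entropy of Range Top-$k$ and Selection}

We first choose one permutation from each class, and then count the chosen permutations. All hidden constants in this section are absolute.

\begin{theorem}\label{thm:entropy}
For $1\le k\le n$,
\[ n\lg\rho_k-\tfrac32\lg n-O(k)\;\le\;\lg C_k(n)\;\le\;n\lg\rho_k-\tfrac32\lg n+O(1). \]
In particular, the effective entropy of RT2Q is $n\lg(27/4)-\frac32\lg n\pm O(1)$ bits.
\end{theorem}

\subsection{Modeling the equivalence classes}

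Let $A$ be a permutation of $\{1,\dots,n\}$. Write $p_m$ for the position of the value $m$, and $u_m$ for the number of smaller values to its right. The map $A\mapsto(u_1,\dots,u_n)$ is a bijection onto the sequences with $0\le u_m\le m-1$.

\begin{lem}\label{lem:classes}
$C_k(n)$ is the number of integer sequences $u_1,\dots,u_n$ with $0\le u_m\le m-1$ and $u_{m+1}\le u_m+k$.
\end{lem}
\begin{proof}
We have $u_{m+1}>u_m+k$ exactly when $p_{m+1}<p_m$ and at least $k$ values below $m$ lie between these two positions. Call $A$ \emph{reduced} if this happens for no $m$. If it does happen, we may exchange the values $m$ and $m+1$ without changing any answer, since a range that contains both has neither among its $k$ smallest. The exchange removes an inversion, so every class contains a reduced permutation.

Suppose that $A\ne A'$ are equivalent and both reduced. Let $m$ be the least value whose positions in them differ. By symmetry, assume that its position $q$ in $A'$ is to the left of its position $p_m$ in $A$. Let $X$ be the common set of positions of the values below $m$, and note that $A[q]>m$.

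For $m\le s<A[q]$, the range with endpoints $q$ and $p_s$ contains at least $k$ positions of $X$. Otherwise we could select its smallest entry outside $X$. The answer would be $q$ in $A'$, but not in $A$, where $A[p_s]<A[q]$.

Since $p_m>q=p_{A[q]}$, there is an $s$ with $m\le s<A[q]$ and $p_{s+1}\le q<p_s$. Then at least $k$ values below $m\le s$ lie between $p_{s+1}$ and $p_s$, so $A$ is not reduced. This contradiction shows that each class has exactly one reduced permutation.
\end{proof}

Up to inverting and reversing permutations, the exchange in this proof is the rewriting rule of Pilaud's $k$-twist congruence \cite{Pil}. The classes therefore correspond to his acyclic $k$-twists. For $k=2$ the counts begin $1,2,6,22,92,420$; these numbers also arise in counting rooted tandem duplication trees, whose asymptotics are studied in \cite{GHJM}. We do not use either connection.

\subsection{Counting the classes}\label{sec:count}

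A \emph{walk} of length $\ell$ from $u$ is a sequence $v_1,\dots,v_\ell$ of nonnegative integers with $v_s\le v_{s-1}+k$, where $v_0=u$. The number $W(u,\ell)$ of such walks satisfies $W(u,0)=1$ and $W(u,\ell)=\sum_{v\le u+k}W(v,\ell-1)$. The coefficients of $x^\ell$ in $F^{u+k+1}$, where $F=1+xF^{k+1}$, satisfy the same recurrence. So Lagrange inversion gives
\[ W(u,\ell)=\frac{a}{(k+1)\ell+a}\binom{(k+1)\ell+a}{\ell},\qquad a=u+k+1 . \]
Stirling's formula and $\rho_k=\Theta(k)$ yield
\begin{equation}\label{eq:W0}
W(0,\ell)=\frac1{k(\ell+1)+1}\binom{(k+1)(\ell+1)}{\ell+1}=\Theta\bigl(\rho_k^{\ell}\,(\ell+1)^{-3/2}\bigr).
\end{equation}
Each increase of $u$ by one multiplies the binomial coefficient in $W(u,\ell)$ by at most $1+1/k$, so
\begin{equation}\label{eq:Wu}
W(u,\ell)\le\Bigl(1+\frac u{k+1}\Bigr)\Bigl(1+\frac1k\Bigr)^uW(0,\ell).
\end{equation}
By Lemma~\ref{lem:classes}, $C_k(n)\le W(0,n-1)\le\binom{(k+1)n}{n}\le\rho_k^n$ for all $n$ and $k$. The first inequality and \eqref{eq:W0} give the upper bound of Theorem~\ref{thm:entropy}. For the lower bound we must respect the ceiling $u_m\le m-1$, and we use the following estimate.

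\begin{lem}\label{lem:tame}
There is an integer constant $\alpha\ge1$ such that, for all $k$ and $\ell$, at least half of the walks of length $\ell$ from $0$ satisfy $v_s\le\alpha ks^{2/3}$ for all $s$.
\end{lem}
\begin{proof}
Let $G$ be geometric, with $\Pr[G=x]=k^x/(k+1)^{x+1}$ for $x\ge0$. Then $\mathbb EG=k$ and $\mathbb EG^2\le3k^2$. Let $S_s$ be the sum of $s$ independent copies of $k-G$. The partial sums follow a given walk of length $s$ from $0$ to $u$ with probability $\rho_k^{-s}(1+1/k)^u$. So there are at most $\rho_k^s(1+1/k)^{-u}\Pr[S_s=u]$ such walks. By \eqref{eq:Wu}, the fraction of the walks of length $\ell$ that have $v_s=u$ is at most
\[ \Bigl(1+\frac u{k+1}\Bigr)\frac{\rho_k^s\,W(0,\ell-s)}{W(0,\ell)}\Pr[S_s=u]=O(s^{5/2})\Pr[S_s=u]. \]
Here we used \eqref{eq:W0}, $u\le ks$, and $\ell+1\le(s+1)(\ell-s+1)$.

For $\theta\ge0$ we have $\mathbb Ee^{\theta(k-G)}\le e^{\theta k}(1-\theta k+\frac32\theta^2k^2)\le e^{3\theta^2k^2/2}$. Hence $\Pr[S_s>x]\le e^{-x^2/(6k^2s)}$ for $x\ge0$. The fraction of the walks that violate the condition is thus $O(\sum_{s\ge1}s^{5/2}e^{-\alpha^2s^{1/3}/6})$, which is below $1/2$ for large $\alpha$.
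\end{proof}

Call the walks of Lemma~\ref{lem:tame} \emph{tame}, and put $K=\alpha k$. We build sequences as in Lemma~\ref{lem:classes} from segments of predetermined lengths. The \emph{loss} of a segment of length $\ell$ is $\ell\lg\rho_k$ minus the logarithm of the number of choices for it. It suffices to bound the total loss by $\frac32\lg n+O(k)$.

The first segment has length $m_0=\min\{n,K\}$, and in it we allow any $0\le u_m\le\min\{m-1,k\}$. There are at least $k!\,k^{m_0-k}\ge(k/e)^{m_0}$ choices, so its loss is $O(k)$.

Every later segment is a tame walk. By \eqref{eq:W0}, one of length $\ell$ has loss at most $\frac32\lg(\ell+1)+O(1)$. When it is appended to $m$ entries, its first step is legal because $v_1\le k$. It respects the ceiling if $Ks^{2/3}\le m+s-1$ for all $1\le s\le\ell$. This holds when $\ell\le(m/K)^{3/2}$. It also holds for every $\ell$ when $m\ge K^3$, because $Ks^{2/3}\le\max\{K^3,s\}$.

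While $m<\min\{n,K^3\}$, let $h$ satisfy $2^hK\le m<2^{h+1}K$, and append a tame walk of length $\min\{\lfloor2^{3h/2}\rfloor,n-m\}$. For each $h\le2\lg K$ we append $O(1+K2^{-h/2})$ walks, each with loss $O(1+h)$. These losses add up to $O(K+\lg^2K)=O(k)$. If entries remain, one last tame walk supplies them, with loss at most $\frac32\lg n+O(1)$. This completes the proof of Theorem~\ref{thm:entropy}.

\section{Conclusions}

Range top-$k$ and range selection can each be encoded, for every $k$, in $1+o(1)$ times their effective entropy with optimal query time. For $k=2$ this lowers the space needed for constant-time queries from $3.272n$ to the optimal $n\lg(27/4)$ bits, up to $o(n)$. We have also determined the effective entropy up to $O(k)$ bits.

Two refinements remain open. For superpolylogarithmic $k$ our two encodings are different, so supporting both queries in optimal time at once costs us $2+o(1)$ times the effective entropy; we do not know whether $1+o(1)$ is possible. Also, we obtain an additive redundancy of $o(n)$ bits only for $k\le\sqrt{\lg n}$, and we do not know whether it is compatible with optimal query time for all $k$.

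\end{document}
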